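\documentclass[onecolumn,amsmath,amssymb,11pt]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pt}{\partial}
\newcommand{\Pd}{\Phi^\dagger}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\tH}{\tilde{\cal H}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Supersymmetric $P(X,\phi)$ and the Ghost Condensate with Canonical Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $d=4$, ${\cal N}=1$ supersymmetric extensions of $P(X,\phi)$, and of any other scalar Lagrangian, in which the fermion velocity on a given rolling background can be chosen freely. They use one unconstrained chiral superfield, leave the scalar theory unchanged, and have closed-form component actions. In particular, a polynomial superfield term corrects the wrong-sign fermion gradient of the supersymmetric ghost condensate. Its fermionic couplings break the shift symmetry of $\phi$, and we prove that in global supersymmetry this is unavoidable at any order in derivatives. In supergravity the symmetry can be kept. Moreover, every flat FRW solution with $\dot\phi\neq0$, including a bounce, has a supergravity extension in which no gravitino helicity is a ghost or superluminal.
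\end{abstract}

\maketitle

\section{Introduction}

A spatially flat universe governed by Einstein's equations can pass smoothly from contraction to expansion only if the null energy condition (NEC) is violated. Scalar theories of the form $P(X,\phi)$, with $X=-\frac12(\pt\phi)^2$, can do this without a ghost near a minimum of $P$, the ghost condensate \cite{ACLM,CLNS,BKO}. If supersymmetry is relevant in the early universe, the partners of $\phi$ must be well behaved too. In a chiral multiplet these are a second scalar $\chi$, a Weyl fermion $\psi$ and an auxiliary field $F$.

Khoury, Lehners and Ovrut \cite{KLO} supersymmetrized $P(X,\phi)$ for analytic $P$, giving the components to quadratic order in $\psi$. On the ghost condensate they could stabilize both scalars, but the fermion had a gradient term of the wrong sign. They later obtained the canonical sign by replacing the scalar theory with a cubic conformal Galileon \cite{Gal}. That supersymmetric action was then shown to have a ghost on backgrounds where $\chi$ varies \cite{Cubic}. The wrong sign persists in the supergravity ghost condensate \cite{Sugra1,Sugra2}, on which the supergravity bounce of \cite{Bounce} builds. To our knowledge it has remained open whether the fermion can be corrected without changing the scalar theory.

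We show that it can, and that this is not special to the ghost condensate. {\it For any scalar theory and any homogeneous solution with $\dot\phi\neq0$, there is an extension with one unconstrained chiral superfield which leaves the scalar theory unchanged, and in which the linear perturbations of all superpartners are free of ghosts, gradient instabilities and superluminal propagation.} This holds in flat space, and in supergravity for spatially flat FRW solutions. For the actions of \cite{KLO}, the fermion is corrected by adding one term, polynomial in the derivatives of the superfield.

We also determine what the correction costs. In every shift-symmetric global extension, with any number of derivatives, a ghost-free fermion has the wrong sign at the condensate and is superluminal where the NEC is violated. The fermionic couplings must therefore break the shift symmetry, as ours do. Gravity removes this obstruction.

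Several ingredients have a history. Evaluating superfields at $\theta=\lambda(x)$ is the Ivanov--Kapustnikov map \cite{IK} to the Volkov--Akulov realization of supersymmetry \cite{VA}; see also \cite{BMST}. Composite goldstino superfields are familiar for $F$- and $D$-term breaking \cite{CDF,FKR}, and kinetic energy replaces the $F$-term in the constraints of \cite{AT}. The goldstino velocity $p/\rho$ is known for fluids \cite{LS,LR} and in two-derivative supergravity \cite{KKLV}. That integrations by parts can change a supersymmetric extension was observed in \cite{Gal}. Closest to our supergravity section is the effective theory of inflation with non-linear supersymmetry \cite{DGS}. It allows arbitrary bosonic operators and contains the gravitino bilinear that we use, whose effect on the goldstino speed was studied there in a decoupling limit. We obtain this bilinear from an off-shell chiral superfield action, and solve the gravitino constraint exactly, including at a bounce.

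Section~\ref{sec:gen} gives the general construction, and Sec.~\ref{sec:ex} two examples. Section~\ref{sec:gc} treats the ghost condensate and Sec.~\ref{sec:sg} supergravity. Limitations are discussed in Sec.~\ref{sec:disc}. The no-go theorem is proved in the Appendix.

\section{Supersymmetric Scalar Theories to All Orders}
\label{sec:gen}

We use the conventions of Wess and Bagger \cite{WB}, with signature $(-+++)$ and $\sigma^0=-1$, and set the mass scale in $X$ to one. The chiral superfield $\Phi$ has components $A=(\phi+i\chi)/\sqrt2$, $\psi_\alpha$ and $F$. A vertical bar denotes the lowest component. We combine the spinor coordinates into $\theta^I=(\theta^\alpha,\bar\theta^{\dot\alpha})$ and write
\be
D_I=(D_\alpha,-\bar D_{\dot\alpha})=\pt_I+i(\Gamma^\mu\theta)_I\,\pt_\mu\,,
\label{DI}
\ee
where $\Gamma^\mu_{\alpha\dot\alpha}=\Gamma^\mu_{\dot\alpha\alpha}=\sigma^\mu_{\alpha\dot\alpha}$ and the other entries of $\Gamma^\mu$ vanish.

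\subsection{The $X^2$ Superfield as a Delta Function}

The building block of \cite{KLO} is
\be
\Omega=\frac1{16}\,D\Phi D\Phi\,\bar D\Pd\bar D\Pd\,.
\ee
To evaluate it exactly, define
\be
\Psi_I=D_I(\Phi+\Pd)\,,\qquad M_{IJ}=D_I\Psi_J\,,\qquad \Delta=\frac1{16}\det M\,.
\label{defs}
\ee
The blocks of $M|$ are $M_{\dot\alpha\beta}|=2i\sigma^\mu_{\beta\dot\alpha}\pt_\mu A$, $M_{\alpha\dot\beta}|=2i\sigma^\mu_{\alpha\dot\beta}\pt_\mu A^*$, and $2F\epsilon$, $-2F^*\epsilon$ on the diagonal, with $\epsilon=i\sigma^2$. Hence
\be
\Delta|=(\pt A)^2(\pt A^*)^2-2|F|^2\,\pt A\cdot\pt A^*+|F|^4\,,
\ee
which equals $X^2$ when $\chi=F=0$. For now we work where $\Delta|\neq0$.

Since $\Psi_J=\Psi_J|+\theta^IM_{IJ}|+O(\theta^2)$, the four equations
\be
\Psi_J\big(x,\theta=\lambda(x)\big)=0
\label{section}
\ee
have a unique solution $\lambda^I=(\lambda^\alpha,\bar\lambda^{\dot\alpha})$. It is found by iteration in powers of the fermion, starting from
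\be
\Psi_J|=-\lambda^IM_{IJ}|\,.
\label{linear}
\ee
For any superfield $V$, let $\hat V(x)=V(x,\lambda(x))$. In particular, let $\hat A$ and $\hat F$ be the hatted values of $\Phi$ and $-\frac14D^2\Phi$. They differ from $A$ and $F$ by terms at least quadratic in the fermion. The local change of variables $(A,\psi,F)\to(\hat A,\lambda,\hat F)$ is therefore invertible order by order in the fermion.

The chain rule and (\ref{DI}) give
\be
\pt_\mu\hat V=E_\mu{}^\nu\,\widehat{\pt_\nu V}+\pt_\mu\lambda^I\,\widehat{D_IV}\,,
\label{chain}
\ee
where $E$ is the Volkov--Akulov vierbein,
\be
E_\mu{}^\nu=\delta_\mu^\nu+h_\mu{}^\nu\,,\qquad
h_\mu{}^\nu=-i\pt_\mu\lambda^I(\Gamma^\nu\lambda)_I
=i\left(\lambda\sigma^\nu\pt_\mu\bar\lambda-\pt_\mu\lambda\,\sigma^\nu\bar\lambda\right).
\ee

Now expand $\Psi_J=(\theta-\lambda)^IN_{IJ}+\cdots$ about its zero. Only the linear terms survive in a product of four such factors. Since $16\Omega=-4\Psi_1\Psi_2\Psi_3\Psi_4$ and $\theta\theta\bar\theta\bar\theta=-4\theta^1\theta^2\theta^3\theta^4$, we have
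\be
16\,\Omega=\det N\;(\theta-\lambda)^2(\bar\theta-\bar\lambda)^2\,.
\ee
Differentiating (\ref{section}) gives $\widehat{\pt_\mu\Psi_J}=-\pt_\mu\lambda^KN_{KJ}$, so that
\be
\hat M_{IJ}=\left[\delta_I^K-i(\Gamma^\mu\lambda)_I\,\pt_\mu\lambda^K\right]N_{KJ}\,.
\ee
Matrices $Y,Z$ with anticommuting entries obey ${\rm tr}(YZ)^n=-{\rm tr}(ZY)^n$, and hence $\det(1-YZ)=1/\det(1-ZY)$. The bracket thus has determinant $1/\det E$, and $\det N=16\hat\Delta\det E$. It follows that, for any superfield $T$,
\be
\int\dd^4\theta\;\Omega\,T=\det E\;\hat\Delta\,\hat T\,.
\label{delta}
\ee
This identity is exact in the fermion and involves no integration by parts.

As a check, take $\pt A=0$ and $F$ constant. To leading order $\lambda=-\psi/(\sqrt2F)$ and $\hat F=F-i\bar\psi\bar\sigma^\mu\pt_\mu\psi/F^*$. The two factors in $\det E\,|\hat F|^4$ then contribute $-|F|^2$ and $4|F|^2$ times the canonical fermion kinetic term. Their sum is the coefficient $3|F|^2$ found in \cite{KLO}.

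\subsection{The Extension of an Arbitrary Lagrangian}

To handle higher derivatives, introduce the real, supersymmetry-covariant operator
\be
\nabla_\mu=\pt_\mu+\Lambda_\mu^ID_I\,,\qquad \Lambda_\mu^I=-\pt_\mu\Psi_J\,(M^{-1})^{JI}\,.
\label{nabla}
\ee
Setting $V=\Psi_J$ in (\ref{chain}) gives $\pt_\mu\lambda^I=E_\mu{}^\nu\hat\Lambda_\nu^I$. For general $V$, (\ref{chain}) then becomes
\be
\widehat{\nabla_\mu V}=(E^{-1})_\mu{}^\nu\,\pt_\nu\hat V\,.
\ee

Let $\cL(A,F;\pt)$ be any real Lorentz scalar built from $A$, $F$, their conjugates and their derivatives. Replace each $\pt$ by $\nabla$, symmetrizing multiple derivatives. By (\ref{delta}),
\be
S[\cL]\equiv\int\dd^4x\,\dd^4\theta\;\frac{\Omega}{\Delta}\;\cL\left(\Phi,-\tfrac14D^2\Phi;\nabla\right)
=\int\dd^4x\,\det E\;\cL\left(\hat A,\hat F;E^{-1}\pt\right).
\label{master}
\ee
The first form is manifestly supersymmetric. The second is the complete component action, and its bosonic part is $\cL$.

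Given a theory $L(\phi,\pt\phi,\pt\pt\phi,\ldots)$ of one real scalar, we choose
\be
\cL=L-\frac12(\pt\chi)^2+|F|^2\,.
\label{choice}
\ee
This extension has three useful properties.

1. The function $L$ need not be analytic, and it may contain any number of derivatives.

2. In the bosonic sector, $\chi$ is a free canonical field on every background. A mass term can be added if desired.

3. The auxiliary field appears only through $\det E\,|\hat F|^2$. Its equation has the unique solution $\hat F=0$, to all orders in the fermion.

\subsection{The Fermion Kinetic Term}

Around a bosonic solution, the difference between hatted and unhatted bosons does not affect the quadratic fermion action. By (\ref{master}), that action has Lagrangian
\be
\cL_2=T^\mu{}_\nu\,h_\mu{}^\nu\,,
\label{Th}
\ee
where $T^\mu{}_\nu=\delta S/\delta E_\mu{}^\nu$, evaluated at $E=1$, is the conserved stress tensor. The linearized fermion equation is therefore always of first order.

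Consider a solution $\phi(t)$ with $\dot\phi\neq0$ and $\chi=F=0$. Then $T^\mu{}_\nu={\rm diag}(-\rho,p,p,p)$ with $\rho$ constant. For $L=P(X,\phi)$ one has $\rho=2XP_{,X}-P$ and $p=P$. Equation (\ref{linear}) reads
\be
\psi_\alpha=-i(\sigma^\mu\bar\lambda)_\alpha\,\pt_\mu\phi=i\dot\phi\,\bar\lambda^{\dot\alpha}\,.
\label{psilambda}
\ee
Regard $\psi_\alpha$ as a column vector, and split the canonical kinetic term into
\be
K_t=\frac i2\left(\psi^\dagger\dot\psi-\dot\psi^\dagger\psi\right),\qquad
K_s=\frac i2\left(\psi^\dagger\sigma^i\pt_i\psi-\pt_i\psi^\dagger\sigma^i\psi\right).
\ee
Then (\ref{psilambda}) gives $h_0{}^0=-K_t/X$ and $h_i{}^i=K_s/X$, the terms in $\ddot\phi$ cancelling. Hence
\be
\cL_2=\frac1X\left(\rho\,K_t+p\,K_s\right).
\label{L2}
\ee
The actions of \cite{KLO} have the same quadratic term: there $a_n(\phi)X^n$ comes with $a_nX^{n-1}[(2n-1)K_t+K_s]$.

For a Lagrangian proportional to $K_t+vK_s$ we call $v$ the fermion velocity. The canonical value is $v=1$, and the wrong sign means $v<0$. The fermion is ghost-free if the coefficient of $K_t$ is positive. Since $\omega^2=v^2k^2$, a negative $v$ does not produce growing modes, but $|v|>1$ means superluminal propagation. In (\ref{L2}), $v=p/\rho$, so a ghost-free fermion is superluminal whenever $\rho+p<0$.

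\subsection{Changing the Fermion Velocity}

The map $\cL\to S[\cL]$ does not send total derivatives to zero. For a real vector superfield $J^\mu$, define
\be
S_J=\int\dd^4x\,\dd^4\theta\;\frac\Omega\Delta\,\nabla_\mu J^\mu
=\int\dd^4x\,\det E\,(E^{-1})_\mu{}^\nu\,\pt_\nu\hat J^\mu\,.
\label{SJ}
\ee
The term of zeroth order in $h$ is $\pt_\mu\hat J^\mu$, so $S_J$ does not change the bosonic action. What remains is
\be
S_J=\int\dd^4x\,\left(\delta^\mu_\nu\,\pt_\rho J^\rho-\pt_\nu J^\mu\right)h_\mu{}^\nu+O(\lambda^4)\,.
\ee
On a homogeneous background $J^\mu=(J^0(t),\vec0\,)$, the coefficient of $h_0{}^0$ cancels, and (\ref{L2}) becomes
\be
\cL_2=\frac1X\left[\rho\,K_t+(p+\dot J^0)\,K_s\right].
\label{L2J}
\ee

The denominators in (\ref{SJ}) can be removed. Write $\varphi=(\Phi+\Pd)/\sqrt2$ and take $J^\mu=-\Delta^3g(\varphi)\,\pt^\mu\varphi$. Then
\be
S_J=-\int\dd^4x\,\dd^4\theta\;\Omega\left[3\,g\,\pt^\mu\varphi\;\Delta\nabla_\mu\Delta+\Delta^2\,\nabla_\mu\left(g\,\pt^\mu\varphi\right)\right].
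\label{poly}
\ee
Since $\Delta M^{-1}$ is a polynomial in $M$, the integrand is polynomial in the derivatives of $\Phi$. In particular, it is regular at $\Delta=0$.

On the background, $J^0=X^6\dot\phi\,g(\phi)$. Because $\phi(t)$ is monotonic, any smooth function $v(t)$ defines a function $g$ through
\be
g(\phi(t))=\frac1{X^6\dot\phi}\int^t(v\rho-p)\,\dd t'\,,
\label{g}
\ee
and with this choice
\be
\cL_2=\frac\rho X\left(K_t+vK_s\right).
\label{result}
\ee
{\it Adding (\ref{poly}) to (\ref{master}), or to the $P(X,\phi)$ actions of \cite{KLO}, thus gives the fermion any prescribed velocity and leaves the entire bosonic action unchanged.} The fermion is ghost-free for $\rho>0$. In (\ref{master}) this can always be arranged by subtracting a constant from $L$, which does not affect the scalar equation of motion.

\section{Two Examples: DBI and Galileon Actions}
\label{sec:ex}

For the DBI Lagrangian $P=(1-\gamma^{-1})/f(\phi)$, with $\gamma=(1-2fX)^{-1/2}$, the energy density is $\rho=(\gamma-1)/f$. It was noticed in \cite{KLO} that the square root appears in the denominator of the fermion time-derivative term. Equation (\ref{L2}) explains this, since the coefficient is $\rho/X$. It also gives $v=1/\gamma$, the sound speed of $\phi$. Any other velocity is obtained from (\ref{g}).

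Next let $L$ in (\ref{choice}) be any combination of Galileons \cite{NRT}, including the cubic and quintic ones. The bosonic equations are the Galileon equation and $\Box\chi=0$. They are of second order even when $\chi$ varies, and the linearized fermion equation is of first order. This is compatible with the no-go result of \cite{Cubic}, which concerns superfield Lagrangians cubic in $\Phi$. Ours is rational and requires $\Delta\neq0$. For the quartic Galileon a polynomial extension with second-order bosonic equations is known \cite{FGK}.

\section{The Supersymmetric Ghost Condensate}
\label{sec:gc}

\subsection{A Canonical Fermion}

The prototype $P=-X+X^2$ has solutions $\phi=ct$, with
\be
\rho=X(3X-1)\,,\qquad p=X(X-1)\,.
\ee
The condensate is at $c=1$, where $X=\frac12$ and $\rho=-p=\frac14$. There (\ref{L2}) gives $\frac12(K_t-K_s)$, the wrong-sign term of \cite{KLO}. For $\frac13<X<\frac12$ the NEC is violated, and $v<-1$.

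At the condensate, (\ref{g}) gives $g=16(1+v)\phi$. For $v=1$ we obtain the polynomial action
\be
S=\int\dd^4x\,\dd^4\theta\left\{-\Pd\Phi+\Omega
-32\,\Omega\left[3\varphi\,\pt^\mu\varphi\;\Delta\nabla_\mu\Delta+\Delta^2\nabla_\mu(\varphi\,\pt^\mu\varphi)\right]\right\}.
\label{gc}
\ee
Its bosonic part is that of the first two terms, which form the model of \cite{KLO}. Its fermion kinetic term on the condensate is
\be
\cL_2=\frac12\left(K_t+K_s\right)=\frac i4\left(\pt_\mu\psi\,\sigma^\mu\bar\psi-\psi\sigma^\mu\pt_\mu\bar\psi\right).
\ee
The terms used in \cite{KLO} to stabilize $\phi$ and $\chi$ can be added unchanged. They have the form $\Omega T$, with $T$ quadratic in quantities that vanish on the background, so by (\ref{delta}) they contribute no fermion bilinear.

On the neighboring solutions $\phi=ct$, the choice $g=\kappa\phi$ gives
\be
v=\frac{X-1+2\kappa X^6}{3X-1}\,.
\ee
For $\kappa=32$, as in (\ref{gc}), we have $0<v<1$ throughout the NEC-violating range $0.46\le X<\frac12$. For $\kappa=24$ we have $v=\frac12$ at the condensate, and hence $0<v<1$ on both sides of it.

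If denominators are allowed, a single term treats all values of $c$ and any $P(X)$. The choice
\be
J^\mu=-\left(P_{,X}-P/X\right)\varphi\,\pt^\mu\varphi
\ee
has $\dot J^0=\rho-p$, so $v=1$ on every solution $\phi=ct$ with $c\neq0$ and $\rho>0$.

\subsection{The Role of the Shift Symmetry}

The scalar theory is invariant under $\phi\to\phi+{\rm const}$, but the fermionic interactions in (\ref{gc}) are not. This is necessary, as the following theorem shows.

{\it Let $S$ be a local, Poincar\'e-invariant, supersymmetric action for $\Phi$, with any finite number of derivatives. Suppose that $S$ is invariant under real constant shifts of $\Phi$, and that its bosonic Lagrangian is a scalar containing $\phi$ only through derivatives. Let $P(X)$ be the value of this Lagrangian for linear $\phi$ and $\chi=F=0$, and set $\rho=2XP_{,X}-P$, $p=P$. If $\phi=ct$, $\chi=F=0$ is a solution with $c\neq0$, near which $S$ is smooth, then}
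\be
\cL_2=\frac1X\left[(\rho+\rho_0)K_t+(p-\rho_0)K_s+\frac12\left(z\,\psi^T\epsilon\sigma^i\pt_i\psi+{\rm h.c.}\right)\right]+\cdots
\label{general}
\ee
{\it for some real $\rho_0$ and complex $z$. The omitted terms have at least two derivatives.}

The proof is in the Appendix, where we also find the speed at low momentum,
\be
v^2=\frac{(p-\rho_0)^2+|z|^2}{(\rho+\rho_0)^2}\,.
\label{speed}
\ee
The coefficients of $K_t$ and $K_s$ always add up to $(\rho+p)/X$. If the first is positive, the second is negative at the condensate, and the speed exceeds one whenever $\rho+p<0$.

For actions regular at $\pt\phi=0$, the Appendix shows further that $\rho_0=z=0$. This explains why the two inequivalent extensions of $X^2$ in \cite{KLO} gave the same fermion kinetic term.

\section{Coupling to Supergravity}
\label{sec:sg}

\subsection{The Action}

We use old minimal supergravity \cite{WB} with $M_{\rm Pl}=1$. Define $\Omega$, $\Psi$, $M$, $\Delta$, $\Lambda_a$ and $\nabla_a$ as before, with $D_I$ and $\pt_\mu$ replaced by the curved superspace derivatives $\cD_I$ and $\cD_a$. Following \cite{Sugra1}, couple $\Omega$ through the chiral projector:
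\be
\cL_{\rm SG}=\int\dd^2\Theta\,2{\cal E}\left[-3R-\frac18\left(\bar\cD^2-8R\right)\frac{\Omega\,T}{\Delta}\right]+{\rm h.c.},
\label{sugra}
\ee
where $T$ is a real scalar superfield. The first term is pure supergravity.

A local supersymmetry transformation shifts $\Psi_J|$ by its parameter times $M|$. Where $\Delta|\neq0$, we may therefore impose the algebraic gauge condition $\Psi_J|=0$, that is, $\psi_\alpha=0$. In this gauge, a component of $\Omega T/\Delta$ vanishes unless each of the four factors of $\Psi$ is hit by a spinor derivative. The only term of (\ref{sugra}) with four such derivatives is $\frac1{32}e\,\cD^2\bar\cD^2(\Omega T/\Delta)|+{\rm h.c.}$ (see Eq.~(IV.5) of \cite{Sugra2}). The Leibniz rule produces $\det M|$, as in flat space, and this term equals $e\,T|$. Thus
\be
e^{-1}\cL_{\rm SG}=\frac12{\cal R}-\frac12\bar\psi_\mu\gamma^{\mu\nu\rho}D_\nu\psi_\rho+T|+\cdots.
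\label{unitary}
\ee
Here ${\cal R}$ is the Ricci scalar, taken positive in de Sitter space, and $\psi_\mu$ is the gravitino, written as a Majorana spinor. The dots stand for the four-gravitino terms of pure supergravity and the squares of its auxiliary fields.

It remains to see which functions can occur as $T|$. For a covariant superfield $V$ one has \cite{WB}
\be
e_\mu{}^a\,\cD_aV|=D_\mu(V|)-\frac12\psi_\mu^I\,\cD_IV|\,,
\ee
with $D_\mu$ the Lorentz-covariant derivative. Taking $V=\Psi_J$ gives $\Lambda_a^I|=\frac12\psi_a^I$ in our gauge. It follows that $\nabla_aV|=e_a{}^\mu D_\mu(V|)$ for every $V$. Likewise, contracting the superspace curvature two-form with the vector fields $\nabla_a$ and $\nabla_b$ gives a superfield whose lowest component is the curvature of $D_\mu$. The contorsion in $D_\mu$ is bilinear in $\psi_a$, and can be subtracted using $\Lambda_a$. Hence $T|$ can be any real scalar formed from $A$, $F$, $\psi_\mu$, the Riemann tensor and their Levi-Civita derivatives.

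Given any scalar-tensor theory $\frac12{\cal R}+L(g,\phi)$, we take
\be
T|=L(g,\phi)-\frac12(\pt\chi)^2+|F|^2+\bar\psi_\mu\gamma^\mu\psi^\nu\,\pt_\nu U(\phi)\,.
\label{Tchoice}
\ee
All auxiliary fields then vanish, and the bosonic sector is the given theory plus a minimally coupled free scalar. The last term plays the role of $S_J$. It corresponds to the operator with coefficient $\tilde m_1$ in \cite{DGS}.

\subsection{The Gravitino}

Consider a solution $\dd s^2=a(\tau)^2(-\dd\tau^2+\dd\vec x^{\,2})$, $\phi=\phi(\tau)$, $\chi=0$, with $\phi'\neq0$. From here on the gamma matrices are flat and real, with $\gamma^0$ antisymmetric, $\gamma^i$ symmetric and $\bar\zeta=i\zeta^T\gamma^0$. The spin connection gives $D_0=\pt_\tau$ and $D_i=\pt_i+\frac{a'}{2a}\gamma_i\gamma^0$. In terms of $\zeta_\mu=a^{1/2}\psi_\mu$, the quadratic Lagrangian is
\be
\cL_2=\frac12\bar\zeta_i\gamma^0\gamma^{ij}\zeta_j'-\frac12\bar\zeta_i\gamma^{ijk}\pt_j\zeta_k
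-\bar\zeta_0\left(\gamma^0\gamma^{ij}\pt_i\zeta_j-\tH\,\gamma^i\zeta_i\right),
\qquad \tH=(\ln a+U)'\,.
\label{RS}
\ee
The gravitino therefore propagates as if the scale factor were $ae^U$. Since $\phi$ is monotonic, $\tH(\tau)$ can be made any smooth function by a choice of $U(\phi)$. We take it to be nowhere zero.

By isotropy it suffices to consider fields that depend on $\tau$ and $x^3$. Decompose
\be
\zeta_r=\zeta_r^\perp+\frac12\gamma_r\vartheta\quad(r=1,2)\,,\qquad \gamma^r\zeta_r^\perp=0\,,\qquad \zeta_3=\gamma_3\,s\,,
\ee
and let $\alpha=\gamma^0\gamma^3$, which is symmetric and squares to one. The multiplier $\zeta_0$ imposes
\be
s=-\vartheta+\tH^{-1}\alpha\,\pt_3\vartheta\,.
\label{constraint}
\ee
The first two terms of (\ref{RS}) become, up to total derivatives,
\be
\frac i2\,\zeta_r^{\perp T}(\pt_\tau-\alpha\pt_3)\zeta_r^\perp-\frac i4\,\vartheta^T(\pt_\tau-\alpha\pt_3)\vartheta-i\,s^T\vartheta'\,.
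\ee
Up to a spatial derivative, $\pt_3\vartheta^T\alpha\vartheta'=-\frac12(\vartheta^T\alpha\pt_3\vartheta)'$. Inserting (\ref{constraint}) and integrating by parts therefore turns the last term into
\be
i\,\vartheta^T\vartheta'-\frac i2(\tH^{-1})'\,\vartheta^T\alpha\pt_3\vartheta\,.
\ee
Altogether,
\be
\cL_2=\frac i2\,\zeta_r^{\perp T}(\pt_\tau-\alpha\pt_3)\zeta_r^\perp+\frac{3i}4\,\vartheta^T(\pt_\tau-v\,\alpha\pt_3)\vartheta\,,
\qquad v=\frac{2(\tH^{-1})'-1}{3}\,.
\label{vsugra}
\ee
No expansion in momentum has been made. The helicity-$\frac32$ modes $\zeta^\perp$ are luminal, and the helicity-$\frac12$ modes $\vartheta$ have velocity $v$. Both have positive norm and evolve unitarily.

\subsection{Ghost Condensates and Bounces}

For $U=0$, (\ref{vsugra}) gives $v=-1-2\dot H/(3H^2)$, where $H$ is the Hubble rate. In Einstein gravity this is the known value $p/\rho$ \cite{KKLV}, in agreement with (\ref{L2}). It is superluminal whenever $\dot H>0$ and diverges at a bounce. A suitable $U$ removes both problems.

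1. The ghost condensate $\phi=ct$ drives de Sitter expansion, $a=e^{Ht}=-1/(H\tau)$. Take
\be
U=-\frac{3H}{2c}\,\phi\,.
\ee
Then $\tH=1/(2\tau)$ and $v=1$. Since only $\pt_\nu U$ enters (\ref{Tchoice}), {\it this supergravity ghost condensate has canonical fermions and an exact shift symmetry}. There is no conflict with (\ref{general}). In flat space a constant pressure shift $\dot J^0$ requires a growing current, whereas in an expanding universe a constant current has divergence $3HJ^0$.

2. On any compact interval of conformal time, any prescribed $v(\tau)$ is obtained from
\be
\tH^{-1}=C+\frac12\int^\tau(1+3v)\,\dd\tau'\,,
\ee
with $C$ large enough that the right side does not vanish. In particular, one can have $v=1$ throughout a bounce.

3. For an arbitrary complete history, the choice $U=C\tau-\ln a$ with $C\neq0$ makes $\tH$ constant. The helicity-$\frac12$ modes then have speed $|v|=\frac13$ at all times.

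At linear order the metric and $\phi$ do not mix with $\chi$ or with the fermions, so their perturbations are those of the original theory. For example, Ref.~\cite{MRV} gives a beyond-Horndeski bounce with $\phi=t$ whose scalar and tensor perturbations are free of ghosts, gradient instabilities and superluminality. With choice 3, it becomes a solution of off-shell ${\cal N}=1$ supergravity in which the linear perturbations of every field have these properties.

\section{Discussion}
\label{sec:disc}

The superfield that extends $X^2$ is a delta function on superspace. This fact gives a closed-form extension of every scalar Lagrangian, with a fermion kinetic term set by the stress tensor. Supersymmetrizing a total derivative then changes the pressure that the fermion sees, without changing the bosons. As a result, supersymmetry adds no linear stability or subluminality condition to those of the scalar theory, unless one also demands a shift symmetry in flat space. In that case it enforces the NEC on the solutions $\phi=ct$. This is a fermionic counterpart of the relation between the NEC and superluminality found for scalars in \cite{DGNR}.

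These results have limits. The term (\ref{poly}) and the action (\ref{gc}) are regular at $\Delta=0$, but (\ref{master}) and (\ref{sugra}) in general are not, so they describe rolling backgrounds only. Any instability of the scalar theory itself is inherited. Although the actions are exact, our stability statements concern linear perturbations. We have not analyzed the constraints beyond quadratic order in the fermions, nor computed the strong-coupling scale. The couplings in (\ref{gc}) grow with $|\phi|$, so we expect that action to be a useful effective theory only over a finite range of $\phi$. The shift-symmetric supergravity condensate has no such growth. Whether any of these theories has an ultraviolet completion remains open.

\section*{Appendix: Shift Symmetry and NEC Violation}

Here we prove (\ref{general}) and (\ref{speed}). Let $\cL$ be the bosonic Lagrangian of $S$. Near the background $\Delta|\neq0$, so $S[\cL]$ is defined, and it is shift-symmetric. Its quadratic fermion term is (\ref{L2}), with $\rho$ and $p$ computed from $P$. Indeed, for linear $\phi$ the dependence of $\cL$ on higher derivatives contributes only total derivatives of $h_\mu{}^\nu$.

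The difference $S-S[\cL]$ is supersymmetric and shift-symmetric, and has no bosonic part. Use (\ref{linear}) to write its quadratic part as
\be
S_2'=\frac12\int\dd^4x\;\lambda^I({\cal C}\lambda)_I\,,\qquad
{\cal C}=C+C^\mu\pt_\mu+C^{\mu\nu}\pt_\mu\pt_\nu+\cdots.
\ee
The coefficients are $4\times4$ matrices depending locally on the bosons. As $\lambda$ anticommutes, we may take ${\cal C}$ to be minus its formal transpose. It is then uniquely determined by $S_2'$, so its coefficients are Lorentz-covariant and contain neither $x$ nor an undifferentiated $\phi$.

Because there is no bosonic part, supersymmetry at first order in the fermion says that $S_2'$ is invariant under $\delta\Psi_J|=\xi^IM_{IJ}|$, with the bosons held fixed. This is the constant shift $\lambda\to\lambda-\xi$. Thus ${\cal C}$ annihilates constants, and so does its transpose. These two conditions read
\be
C=0\,,\qquad \pt_\mu j^\mu=0\,,\qquad j^\mu\equiv C^\mu-\pt_\nu C^{\mu\nu}+\pt_\nu\pt_\rho C^{\mu\nu\rho}-\cdots,
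\ee
and they hold for all bosonic configurations near the background, on or off shell.

Set $\chi=F=0$. For $\phi=q_\mu x^\mu$ all coefficients are constant, and $j^\mu=C^\mu(q)$. Now evaluate $\pt_\mu j^\mu=0$ at $x=0$ for $\phi=q_\mu x^\mu+\frac12s_{\mu\nu}x^\mu x^\nu$. Since $j^\mu$ does not depend on $\phi$ itself, the term linear in the symmetric matrix $s_{\mu\nu}$ gives
\be
\frac{\pt C^\mu}{\pt q_\nu}+\frac{\pt C^\nu}{\pt q_\mu}=0\,.
\ee
This is the step that fails for (\ref{poly}). It is Killing's equation in $q$-space, so on a connected domain
\be
C^\mu(q)=a^\mu+b^{\mu\nu}q_\nu\,,\qquad b^{\mu\nu}=-b^{\nu\mu}\,,
\ee
with constant matrices $a^\mu$ and $b^{\mu\nu}$.

Covariance makes these matrices Lorentz-invariant tensors, and the transposition property makes them symmetric in $I,J$. The symmetric square of $(\frac12,0)\oplus(0,\frac12)$ is $(\frac12,\frac12)\oplus(1,0)\oplus(0,1)$. Hence $a^\mu\propto\Gamma^\mu$, while $b^{\mu\nu}$ is a combination of $\sigma^{\mu\nu}$ and $\bar\sigma^{\mu\nu}$. The one-derivative part of the real functional $S_2'$ is therefore
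\be
-\rho_0\,h_\mu{}^\mu+\left(\beta\,q_\nu\,\bar\lambda\bar\sigma^{\mu\nu}\pt_\mu\bar\lambda+{\rm h.c.}\right),
\label{remainder}
\ee
with $\rho_0$ real and $\beta$ complex. Setting $q=(c,\vec0\,)$, using (\ref{psilambda}) and adding (\ref{L2}) gives (\ref{general}), with $z\propto\beta c$.

For fields depending on $t$ and $x^3$, put $y=(\psi_1,\psi_2^*)^T$. Up to total derivatives, the bracket in (\ref{general}) is
\be
i\,y^\dagger\left[(\rho+\rho_0)\,\pt_t+
\begin{pmatrix}p-\rho_0&-iz^*\\ iz&\rho_0-p\end{pmatrix}\pt_3\right]y\,.
\ee
The matrix has eigenvalues $\pm\sqrt{(p-\rho_0)^2+|z|^2}$, which proves (\ref{speed}).

Suppose in addition that $S$ is smooth for all $q$, that $\phi=q\cdot x$, $\chi=F=0$ is always a solution, and that $P(0)=0$. By (\ref{psilambda}), the quadratic action written in terms of $\lambda$ is $O(q^2)$, and so is (\ref{Th}). Letting $q\to0$ through timelike values in (\ref{remainder}) gives $\rho_0=\beta=0$.

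Finally, adding chiral multiplets with constant background values does not help. Include their bosons in $\cL$, and restrict all fermions to the goldstino direction, that is, to their supersymmetry variations with parameter $-\lambda(x)$. The argument above applies unchanged and gives (\ref{general}) for the restricted action. Suppose the full quadratic fermion action is of first order, with real symmetric kinetic matrices ${\cal K}^\mu$. The absence of ghosts and superluminal modes means ${\cal K}^0>0$ and ${\cal K}^0\pm{\cal K}^3\ge0$. These inequalities survive restriction to a subspace. Hence $\rho+\rho_0\ge|p-\rho_0|$, and so $\rho+p\ge0$.

\end{document}
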